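\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title[H\"older continuity of the time derivative]{H\"older continuity of the time derivative for a degenerate parabolic equation in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that viscosity solutions of
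$$\partial_t u=|Du|^\gamma\Delta_p^N u,\qquad \gamma>0,$$
have a locally H\"older continuous time derivative in every dimension when $2\le p\le 2+\gamma$. This covers $\partial_tu=|Du|^\gamma\Delta u$ for all $\gamma>0$. The main step is a strong maximum principle for the linearized equation which holds across the set $\{Du=0\}$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the regularity in time for the degenerate parabolic equation
\begin{equation}\label{eq}
\partial_t u=|Du|^\gamma\Delta_p^N u\qquad\text{in}\quad Q_1:=B_1\times(-1,0]\subset\R^n\times\R,
\end{equation}
where $n\ge2$, $\gamma>0$, $1<p<\infty$ and
$$\Delta_p^Nu:=\Delta u+(p-2)|Du|^{-2}\langle D^2u\,Du,Du\rangle .$$

The choice $\gamma=p-2$ gives the evolutionary $p$-Laplace equation $\partial_tu=\Delta_pu$. The H\"older continuity of $Du$ in this case goes back to DiBenedetto and Friedman \cite{DF} and Wiegner \cite{W}. Pointwise information on $\partial_tu$ is much more recent. Lee, Lian, Yun and Zhang \cite{LLYZ} proved that it is bounded, and its H\"older continuity was obtained in the preprint \cite{TD}.

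For the other values of $\gamma$ the equation is not in divergence form, the simplest example being $\partial_tu=|Du|^\gamma\Delta u$. Imbert, Jin and Silvestre \cite{IJS} proved that $Du$ is H\"older continuous for all $\gamma>-1$. Bounded source terms were added by Attouchi \cite{A} in the degenerate range and by Attouchi and Ruosteenoja \cite{AR} in the singular one. The time derivative is bounded for all $\gamma>0$ by \cite{LLYZ}, see also \cite{LY} for $\gamma=0$ and \cite{TD2} for fully nonlinear operators. We know of no H\"older estimate for $\partial_tu$ when $0<\gamma\neq p-2$. The following theorem provides one.

\begin{theorem}\label{main}
Let $\gamma>0$, and assume one of the following:
\begin{enumerate}
\item[(i)] $p\ge2$ and $\gamma\ge p-2$;
\item[(ii)] $n=2$ and $1<p<2$;
\item[(iii)] $1<p<\infty$ and $\gamma$ exceeds a constant $\gamma_0(n,p)$.
\end{enumerate}
Then every bounded viscosity solution $u$ of \eqref{eq} is differentiable in time, and
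$$|\partial_tu(x,t)-\partial_tu(y,s)|\le C(|x-y|+|t-s|)^\beta\qquad\text{in}\quad B_{1/2}\times(-\tfrac12,0],$$
with $\beta=\beta(n,p,\gamma)\in(0,1)$ and $C=C(n,p,\gamma,\|u\|_{L^\infty(Q_1)})$.
\end{theorem}

Together with \cite{IJS}, this shows that the full space-time gradient of $u$ is H\"older continuous. The travelling wave with $\partial_tu=\partial_1u=\big(\frac{\gamma}{p-1}(x_1+t)_+\big)^{1/\gamma}$ shows that $\beta$ cannot exceed $1/\gamma$. For $p>2$, case (i) uses an estimate for $p$-harmonic functions by Lee and Oh \cite{LO}, whose proof is computer-assisted. The case $p=2$ and the cases (ii), (iii) do not depend on it.

The function $\partial_tu$ solves a linear equation whose diffusion vanishes, and whose drift blows up, on the critical set $\{Du=0\}$. This set may disconnect the domain, as it does for the solution $t+c|x_1|^{(2+\gamma)/(1+\gamma)}$. Our main task is to show that information passes through it. Where $\partial_tu$ equals its positive maximum, $u$ solves an elliptic equation. An integral identity shows that such a region has finite perimeter, and that $u$ is asymptotically one-dimensional on it near almost every point of the reduced boundary. At those points a directional derivative of $u$ is a barrier which carries positivity across the critical set. The resulting strong maximum principle leads to two alternatives: in a smaller cylinder either $\sup|\partial_tu|$ decreases, or $\partial_tu$ is close to a nonzero constant and from then on its oscillation decreases.

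Several tools come from earlier work. Iterating an intrinsic rescaling until the gradient becomes non-degenerate is the scheme of \cite{IJS,A,AR}. Lemma \ref{flat} is a counterpart for the time derivative of the estimate for deviations from planes in \cite[Lemma 2.3]{AR}, and it is also proved by the Ishii--Lions method \cite{IL}. Lemma \ref{barrier} uses the Bernstein function of \cite{LLYZ} in the manner of Caffarelli's monotonicity argument for the obstacle problem \cite{C}. For estimates related to Lemma \ref{perimeter} in the divergence case, see \cite{DS,LS}.

Section \ref{s2} contains the notation and the basic lemmas. In Section \ref{s3} we study the decay of the gradient, and in Section \ref{s4} we prove the strong maximum principle. Theorem \ref{main} is proved in Section \ref{s5}. The proof of Lemma \ref{flat} is left for Section \ref{s6}.

\section{Preliminaries}\label{s2}
\subsection{Notation and assumptions}
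We set
$$\kappa:=\frac1{1+\gamma},\qquad\sigma:=\frac{\min(1,\gamma)}2,\qquad Q_r(x,t):=B_r(x)\times(t-r^{1+\kappa},t],$$
and $Q_r:=Q_r(0,0)$. Unless stated otherwise, constants depend only on $n,p,\gamma$. Since $\gamma>0$, the right-hand side of \eqref{eq} extends continuously by zero to $Du=0$, and viscosity solutions are understood in the usual sense.

The proof of Theorem \ref{main} uses only the following two properties of the exponents.
\begin{enumerate}
\item[(A1)] There are $\alpha>\kappa$ and $C_0$ such that $[Dh]_{C^{0,\alpha}(B_{1/2})}\le C_0\|h\|_{L^\infty(B_1)}$ for every bounded $p$-harmonic function $h$ in $B_1$.
\item[(A2)] $(n-2)(p-1)<(n-1)(1+\gamma)$.
\end{enumerate}
Condition (A2) is clear in all three cases. Condition (A1) is elementary for $p=2$. For $p>2$ the estimate holds with some $\alpha>1/(p-1)$ by \cite[Theorem 1.2]{LO}, which gives (A1) in case (i). In case (ii) it holds for all $\alpha<1$ by \cite[Theorem 1.1]{MSTU}. In case (iii) the classical estimate with some $\alpha(n,p)>0$ suffices \cite{Le}.

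We work with smooth solutions of the regularized equation
\begin{equation}\label{reg}
\partial_tu=\tr\big(A(Du)D^2u\big),\qquad A(\xi):=\langle\xi\rangle^\gamma\Big(I+(p-2)\frac{\xi\otimes\xi}{\langle\xi\rangle^2}\Big),
\end{equation}
where $\langle\xi\rangle:=(\eps^2+|\xi|^2)^{1/2}$ and $\eps\in(0,1]$. No constant will depend on $\eps$. Note that
\begin{equation}\label{ell}
c\langle\xi\rangle^\gamma I\le A(\xi)\le C\langle\xi\rangle^\gamma I,\qquad|DA(\xi)|\le C\langle\xi\rangle^{\gamma-1}.
\end{equation}
We write $W:=\langle Du\rangle$. The linearized operator
$$\cL\phi:=\partial_t\phi-A_{ij}(Du)\partial_{ij}\phi-\partial_{\xi_l}A_{ij}(Du)\,\partial_{ij}u\,\partial_l\phi$$
annihilates constants, $\partial_tu$ and the components of $Du$. The function
\begin{equation}\label{scale}
\tilde u(x,t):=\frac{u(x_0+rx,\,t_0+r^2\lambda^{-\gamma}t)}{r\lambda}
\end{equation}
solves \eqref{reg} with $\eps/\lambda$ in place of $\eps$, and at corresponding points
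$$\tilde W=W/\lambda,\qquad\partial_t\tilde u=r\lambda^{-1-\gamma}\partial_tu.$$
We denote by $\cS$ the class of $u\in C^\infty(\ol Q_1)$ that solve \eqref{reg} for some $\eps$ and satisfy $W\le1$ and $|\partial_tu|\le1$. It is invariant under $u\mapsto-u$.

\subsection{Intermediate lemmas}
We begin with the known gradient estimates.

\begin{lemma}[{\cite[Sections 2, 4, 5]{IJS}}]\label{ijs}
On each cylinder $B_r(x_0)\times(t_0-r^2,t_0]$ with closure in $Q_1$, a viscosity solution $u$ of \eqref{eq} is a uniform limit, as $\eps\to0$, of smooth solutions of \eqref{reg} bounded by $\|u\|_{L^\infty(Q_1)}$. There is $\alpha_0=\alpha_0(n,p,\gamma)>0$ such that the gradient of any smooth solution of \eqref{reg} satisfies interior $C^{0,\alpha_0}$ estimates in $(x,t)$, with constants that depend on the supremum of $|u|$ but not on $\eps$.
\end{lemma}

\begin{lemma}\label{smooth}
There is $N\ge1$ such that if $u\in\cS$, $z\in Q_{3/4}$ and $0<d\le W(z)$, then
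$$|D\partial_tu|+|\partial_t^2u|\le Cd^{-N}\qquad\text{in}\quad Q_{cd^N}(z).$$
\end{lemma}
\begin{proof}
Apply \eqref{scale} at $z$ with $\lambda=W(z)$ and $r=c\lambda^{1+\gamma+1/\alpha_0}$. For small $c$, Lemma \ref{ijs} gives $\frac12\le\tilde W\le2$ and $[D\tilde u]_{C^{0,\alpha_0}}\le1$ in $Q_1$. Also $|\partial_t\tilde u|\le1$. The Schauder estimates \cite{Li} then bound all derivatives of $\tilde u$ in $Q_{1/2}$, and scaling back costs a fixed power of $\lambda\ge d$.
\end{proof}

The same argument gives compactness. Let $u_j\in\cS$, with $\eps_j\to0$ and $u_j(0,0)=0$. Along a subsequence, $u_j\to u$ and $Du_j\to Du$ locally uniformly in $Q_1$, and the convergence is smooth on compact subsets of
$$\cN:=\{z\in Q_1:Du(z)\ne0\}.$$
If $\phi_j$ are uniformly bounded and $\cL_j\phi_j=0$, where $\cL_j$ is the operator associated with $u_j$, then a further subsequence converges locally smoothly in $\cN$. The limit $\phi$ solves the linearization of \eqref{eq}, which is locally uniformly parabolic in $\cN$. Limits of such sequences are always meant in this sense.

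The next lemma says that solutions of the linearized equation cannot concentrate near the critical set, as long as $\partial_tu$ stays away from zero.

\begin{lemma}\label{barrier}
For every $b\in(0,1]$ there is $\delta=\delta(b)\in(0,\frac1{16})$ with the following property. Let $u$ be a smooth solution of \eqref{reg} in $\ol Q_r(z_0)$, and let $\psi\le1$ be smooth with $\cL\psi=0$ there. If
$$W\le\delta r^\kappa\quad\text{and}\quad|\partial_tu|\ge b\qquad\text{on}\quad\{\psi>0\},$$
then $\psi\le\frac18$ in $Q_{r/32}(z_0)$.
\end{lemma}
\begin{proof}
By \eqref{scale} with $\lambda=r^\kappa$ we may take $r=1$ and $z_0=(0,0)$. It suffices to show that
$$\Theta:=\psi+W^{1+\sigma}-|x|^2+t\le\delta$$
on the closure of $\{\psi>0\}$. If not, then at a maximum point $1\ge\psi>|x|^2-t\ge0$. This point lies in $\{\psi>0\}$ and off the parabolic boundary, so $\cL\Theta\ge0$ there.

The Hessian of $\xi\mapsto\langle\xi\rangle^{1+\sigma}$ is at least $\sigma\langle\xi\rangle^{\sigma-1}I$. Using $\cL Du=0$, \eqref{ell} and $b\le|\partial_tu|\le CW^\gamma|D^2u|$, we obtain
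\begin{align*}
\cL\Theta&\le-cW^{\gamma+\sigma-1}|D^2u|^2+C\big(1+W^{\gamma-1}|D^2u|\big)\\
&\le W^{\gamma-1}|D^2u|\big(-cbW^{\sigma-\gamma}+C/b\big).
\end{align*}
As $W^{\sigma-\gamma}\ge\delta^{-\sigma}$, this is negative for small $\delta$, a contradiction.
\end{proof}

In particular we recover the bound of \cite{LLYZ} in the form that we need.

\begin{corollary}\label{bounded}
If $u\in C^\infty(\ol Q_1)$ solves \eqref{reg} and $W\le1$, then $|\partial_tu|\le C$ in $Q_{1/2}$.
\end{corollary}
\begin{proof}
Let $r(x,t):=\frac12(1-\max(|x|,|t|))$, and let $r|\partial_tu|$ attain its maximum $\lambda^{1+\gamma}$ at $z$. Suppose that $\lambda\ge1/\delta(\frac12)$, and apply \eqref{scale} at $z$ with $r=r(z)$. Then $\tilde W\le\delta(\frac12)$, $|\partial_t\tilde u|\le2$ and, up to a change of sign, $\partial_t\tilde u(0,0)=1$. The function $\psi=(2\partial_t\tilde u-1)/3$ contradicts Lemma \ref{barrier}.
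\end{proof}

Lemma \ref{barrier} gives no information where $\partial_tu$ is close to zero. Such points will be ruled out by the following lemma, which we prove in Section \ref{s6}.

\begin{lemma}\label{flat}
For every $b\in(0,1]$ and $\eta>0$ there is $e_0>0$ such that, if $u\in\cS$ and
$$u(x,s)-u(x,t)\ge b(s-t)-e_0\qquad\text{for all}\quad(x,t),(x,s)\in Q_{1/2},\quad t\le s,$$
then $\partial_tu\ge b-\eta$ in $Q_{1/4}$.
\end{lemma}

\section{Decay of the gradient and rescaling}\label{s3}
This is the only section where (A1) is invoked.

\begin{lemma}\label{decay}
There are $\rho,\omega\in(0,\frac18)$ such that if $u\in\cS$, $|\partial_tu|\le\omega$ in $Q_1$ and $W(0,0)\le\omega$, then
$$W\le(\rho/2)^\kappa\qquad\text{in}\quad\ol B_\rho\times[-\tfrac12,0].$$
\end{lemma}
\begin{proof}
Fix $\rho$ with $C_0\rho^\alpha\le\frac12(\rho/2)^\kappa$. If the claim fails for $\omega=1/j$ and $u=u_j$, then $\eps_j\le1/j$. After subtracting constants, a subsequence converges to a time-independent $h\in C^1(B_1)$ with $|h|\le1$ and $Dh(0)=0$. Where $Dh\neq0$, the function $h$ is smooth and $\Delta_ph=0$. By \cite{JLM}, $p$-harmonicity is equivalent to the viscosity inequalities for test functions with non-vanishing gradient, so $h$ is $p$-harmonic. Now (A1) gives $|Dh|\le\frac12(\rho/2)^\kappa$ in $\ol B_\rho$. This contradicts the locally uniform convergence $W_j\to|Dh|$.
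\end{proof}

We fix these $\rho$ and $\omega$, and put $\cS_\omega:=\{u\in\cS:|\partial_tu|\le\omega\}$. For $\mu\in[\frac12,1]$, let $T_\mu u$ be the rescaling \eqref{scale} at the origin with $r=\rho$ and $\lambda=(\mu\rho)^\kappa$. It divides $\partial_tu$ by $\mu$, and its time factor $\rho^2\lambda^{-\gamma}$ lies between $\rho^{1+\kappa}$ and $\frac14$. Lemma \ref{decay} therefore gives
\begin{equation}\label{T}
u\in\cS,\quad|\partial_tu|\le\mu\omega,\quad W(0,0)\le\omega\qquad\Longrightarrow\qquad T_\mu u\in\cS_\omega.
\end{equation}

\begin{corollary}\label{hessian}
If $u\in\cS$, then $W^\gamma|D^2u|\le C$ in $Q_{3/4}$. Hence, for any limit $u$ of functions in $\cS$ with $\eps\to0$, the field $|Du|^\gamma Du$ is Lipschitz in $x$ in $Q_{3/4}$, uniformly in $t$.
\end{corollary}
\begin{proof}
By \eqref{scale} with $\lambda=1$ and $r=\omega$, it is enough to consider $u\in\cS_\omega$ at the origin. Let $j\ge0$ be the first integer with $\rho^{-j\kappa}W(0,0)>\omega$. By \eqref{T} we have $T_1^ju\in\cS_\omega$, so that $\rho^{-j\kappa}W(0,0)\le1$. The proof of Lemma \ref{smooth} bounds the Hessian of $T_1^ju$ at the origin by a constant. Thus
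$$|D^2u(0,0)|\le C\rho^{-j(1-\kappa)}=C\rho^{-j\kappa\gamma}\le CW(0,0)^{-\gamma}.$$
The second claim follows from $|D(W^\gamma Du)|\le CW^\gamma|D^2u|$.
\end{proof}

\section{A strong maximum principle across the critical set}\label{s4}
\subsection{Regions with constant time derivative}
Let $\varphi\in C^1(B_{3/4})$ be such that $|D\varphi|\le1$ and $|D\varphi|^\gamma D\varphi$ is Lipschitz. We call an open set $U\subset B_{3/4}$ \emph{admissible} for $\varphi$ if $\varphi$ is smooth in $U$ and
$$D\varphi\ne0\ \text{ and }\ |D\varphi|^\gamma\Delta_p^N\varphi=\omega\quad\text{in }U,\qquad D\varphi=0\quad\text{on }\partial U\cap B_{3/4}.$$
In $U$ we write
$$w:=|D\varphi|,\qquad\nu:=D\varphi/w,\qquad H:=\dv\nu,\qquad K:=(\nu\cdot D)\nu,$$
and we let $S$ be the shape operator of the level sets. Then $|D\nu|^2=|S|^2+|K|^2$, $H^2\le(n-1)|S|^2$ and
\begin{equation}\label{frame}
Dw=w_\nu\nu+wK,\qquad w^\gamma\big(wH+(p-1)w_\nu\big)=\omega,\qquad\dv(K-H\nu)=|S|^2-H^2,
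\end{equation}
where $w_\nu:=\nu\cdot Dw$. The last formula is the classical identity $\dv(K-H\nu)=\tr((D\nu)^2)-(\tr D\nu)^2$.

\begin{lemma}\label{perimeter}
If $U$ is admissible, then
$$\int_{U\cap B_{1/2}}w^{1+\gamma}|D\nu|^2\,dx+\Per(U;B_{1/2})\le C|U|.$$
\end{lemma}
\begin{proof}
For $d>0$, let $f$ be smooth with $f=0$ on $[0,d]$, $f=1$ on $[2d,\infty)$ and $0\le f'\le2/d$. Set
$$G(w):=\int_0^ws^\gamma\big((p-1)f+sf'\big)\,ds=w^{1+\gamma}f(w)+(p-2-\gamma)\int_0^ws^\gamma f\,ds .$$
Since $f$ is nondecreasing, $G=\vartheta w^{1+\gamma}f$ with $\vartheta=\vartheta(w)$ between $1$ and $(p-1)\kappa$. Consider the vector field
$$J:=\omega f(w)\nu+G(w)(K-H\nu).$$
By \eqref{frame},
\begin{align*}
\dv J&=w^\gamma\big(wH+(p-1)w_\nu\big)(fH+f'w_\nu)+G(|S|^2-H^2)+G'(w|K|^2-Hw_\nu)\\
&=w^{1+\gamma}f\big[(1-\vartheta)H^2+\vartheta|S|^2\big]+wG'|K|^2+(p-1)w^\gamma f'w_\nu^2,
\end{align*}
because the terms containing $Hw_\nu$ cancel. If $\vartheta\le1$, the square bracket is at least $\vartheta|S|^2$. If $\vartheta>1$, it is at least $(n-1-(n-2)\vartheta)|S|^2$. By (A2) it is at least $c|S|^2$ in both cases. Hence
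$$\dv J\ge c\big(fw^{1+\gamma}|D\nu|^2+f'w^\gamma|Dw|^2\big),\qquad|J|\le Cf\big(1+w^{1+\gamma}|D\nu|\big).$$
Let $\zeta\in C_c^\infty(B_{3/4})$ equal $1$ on $B_{1/2}$. The field $\zeta^2J$ has compact support in $U$, so integration by parts and Young's inequality give
\begin{equation}\label{energy}
\int_{U\cap B_{1/2}}\big(fw^{1+\gamma}|D\nu|^2+f'w^\gamma|Dw|^2\big)\,dx\le C|U|.
\end{equation}
Letting $d\to0$, we obtain the bound for the integral in the statement.

The equation in \eqref{frame} gives $1\le Cw^\gamma(w|D\nu|+|Dw|)$. Since $wf'\le4$, it follows that
$$|D(f(w))|=f'|Dw|\le Cf'w^\gamma|Dw|^2+Cw^{1+\gamma}|D\nu|^2.$$
So the total variation of $f(w)\chi_U$ in $B_{1/2}$ is at most $C|U|$. These functions tend to $\chi_U$ as $d\to0$, and the perimeter bound follows by lower semicontinuity.
\end{proof}

We denote the reduced boundary by $\partial^*U$, and use the standard facts on sets of finite perimeter from \cite[Chapter 5]{EG}.

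\begin{lemma}\label{point}
Let $U$ be admissible. For $\cH^{n-1}$-almost every $x_0\in\partial^*U\cap B_{1/2}$ the following holds, with $\nu_0$ the inner normal at $x_0$. For every $\delta>0$ and all sufficiently small $r$,
$$\nu\cdot\nu_0\ge\tfrac12\qquad\text{on}\quad U\cap\ol B_r(x_0)\cap\{w\ge\delta r^\kappa\}.$$
\end{lemma}
\begin{proof}
The field $V:=\chi_Uw^{1+\gamma}\nu$ is Lipschitz in $B_{3/4}$ and vanishes on $\partial U$. By \eqref{frame},
\begin{equation}\label{eik}
\big|D|V|-c_*\nu\big|\le C|V||D\nu|\quad\text{in }U,\qquad c_*:=\frac{(1+\gamma)\omega}{p-1}.
\end{equation}
The function $|V||D\nu|^2$ is integrable in $U\cap B_{1/2}$. By \cite[Section 2.4]{EG}, $\cH^{n-1}$-almost every $x_0\in B_{1/2}$ therefore satisfies
\begin{equation}\label{dens}
\lim_{r\to0}r^{1-n}\int_{U\cap B_r(x_0)}|V||D\nu|^2\,dx=0.
\end{equation}
Fix such a point in $\partial^*U$. Let $V_\infty$ be a locally uniform limit of $V_r(x):=V(x_0+rx)/r$ along a sequence $r\to0$, and let $\Omega$ be a component of $\{V_\infty\ne0\}$.

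By \eqref{dens}, the derivative of $V_r/|V_r|$ tends to zero in $L^2_{\rm loc}(\Omega)$. So $V_\infty/|V_\infty|$ is a constant vector $\nu_\infty$ in $\Omega$. By \eqref{eik}, $|V_\infty|$ agrees in $\Omega$ with an affine function $l$ whose gradient is $c_*\nu_\infty$. As $V_\infty=0$ on $\partial\Omega$, we get $\Omega=\{l>0\}$. On the other hand, $(U-x_0)/r$ converges in $L^1_{\rm loc}$ to $\{x\cdot\nu_0>0\}$, so this half-space contains $\Omega$. Hence $\nu_\infty=\nu_0$.

Thus every such limit satisfies $V_\infty=|V_\infty|\nu_0$. The claim follows, since $w\ge\delta r^\kappa$ means $|V_r|\ge\delta^{1+\gamma}$ at the corresponding point.
\end{proof}

\subsection{Crossing the critical set}
\begin{proposition}\label{smp}
Let $u_j\in\cS$ with $\eps_j\to0$, and let $\phi_j$ be smooth functions such that, in $Q_1$,
\begin{equation}\label{hyp}
\cL_j\phi_j=0,\qquad0\le\phi_j\le1,\qquad|\partial_tu_j-\omega|\le2\phi_j+\eta_j,
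\end{equation}
where $\eta_j\to0$. Assume that $u_j\to u$ and $\phi_j\to\phi$, and that $\phi_j(z_j)\to0$ for some $z_j\to(0,0)$. Then $\cN\cap Q_{1/2}$ is nonempty, $\phi=0$ on it, and $u-\omega t$ does not depend on $t$ in $Q_{1/2}$.
\end{proposition}
\begin{proof}
Let $\delta:=\delta(\omega/2)$ be given by Lemma \ref{barrier}. For $-2^{-1-\kappa}<t\le0$ we define
$$U(t):=\{x\in B_{3/4}:(x,t)\in\cN,\ \phi(x,t)=0\}.$$

\noindent{\bf Step 1: the sets $U(t)$.} If $\phi(z)=0$ at some $z\in\cN$, the classical strong maximum principle gives $\phi=0$ in a small cylinder $Q_r(z)$. There $\partial_tu=\omega$ by \eqref{hyp}, so $Du$ is independent of time. It follows that $U(t)$ is open. It is also relatively closed in $B_{3/4}\cap\{Du(\cdot,t)\neq0\}$. In view of Corollary \ref{hessian}, it is admissible for $u(\cdot,t)$. Continuing backwards in time at a fixed $x$, we find
\begin{equation}\label{mono}
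U(t)\subset U(s)\quad\text{and}\quad Du(\cdot,s)=Du(\cdot,t)\ \text{ on }\ \ol{U(t)}\qquad\text{for }s<t.
\end{equation}
By continuity, $\bigcap_{s<t}U(s)=U(t)$. Moreover, \eqref{mono} shows that $U(s)$ does not meet $\partial U(t)$. Hence $U(s)\setminus U(t)$ is open and admissible for $u(\cdot,s)$.

\medskip
\noindent{\bf Step 2: if $U:=U(t_0)$ meets $B_{1/2}$, then $|B_{1/2}\setminus U|=0$.} Suppose not, so that $\Per(U;B_{1/2})>0$. Let $U':=U(s)\setminus U$. By Step 1, $|U'|\to0$ as $s\uparrow t_0$. Using Lemma \ref{perimeter}, we fix $s<t_0$ with
$$\Per(U';B_{1/2})<\Per(U;B_{1/2}).$$
The left-hand side is the $\cH^{n-1}$-measure of the set of points in $B_{1/2}$ where $U'$ has neither density $0$ nor density $1$. So we can choose $x_0\in\partial^*U\cap B_{1/2}$ outside this set, for which Lemma \ref{point} holds. Since $U$ has density $\frac12$ at $x_0$, the set $U'$ has density $0$ there.

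Put $z_0:=(x_0,t_0)$ and $d:=\delta r^\kappa$, where $r$ is small enough that $\ol Q_r(z_0)\subset B_{1/2}\times(s,t_0]$. We claim that, after decreasing $r$, every $(x,t)\in\ol Q_r(z_0)$ with $|Du(x,t)|\ge d/2$ satisfies
\begin{equation}\label{sides}
\nu_0\cdot Du\ge\tfrac12|Du|\quad\text{if }x\in U,\qquad\qquad\phi>0\quad\text{if }x\notin U.
\end{equation}
The first part follows from Lemma \ref{point} and \eqref{mono}. If the second part fails at $(x,t)$, then \eqref{mono} gives $x\in U'$ and $|Du(x,s)|\ge d/2$. By Corollary \ref{hessian}, $Du(\cdot,s)\ne0$ in $B_{cr}(x)$, and so $B_{cr}(x)\subset U'$. For small $r$ this contradicts the density of $U'$ at $x_0$.

We fix $r$. The second part of \eqref{sides} concerns a compact subset of $\cN$. Hence there is $m\in(0,\omega/8)$ such that $\phi_j\ge m$ on that set for large $j$. Define
$$\psi_j:=\frac15-\frac4{5d}\Big(\nu_0\cdot Du_j+\frac{2\phi_j}m\Big),$$
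so that $\cL_j\psi_j=0$. Let $j$ be large, and consider a point $(x,t)\in\ol Q_r(z_0)$ where $\psi_j>0$, that is,
\begin{equation}\label{pos}
\nu_0\cdot Du_j+2\phi_j/m<d/4.
\end{equation}
As $|Du_j|\le1$, we get $\phi_j<m$, and then $\partial_tu_j\ge\omega/2$ by \eqref{hyp}. We also have $W_j<d$. Otherwise $|Du|\ge3d/4$, and $\phi_j<m$ forces $x\in U$. Then $\nu_0\cdot Du\ge3d/8$, and hence $\nu_0\cdot Du_j\ge d/4$, contrary to \eqref{pos}. Finally, $W_j<d$ implies $\psi_j\le1$.

Lemma \ref{barrier} now gives $\psi_j\le\frac18$ in $Q_{r/32}(z_0)$. Letting $j\to\infty$ at $(x,t_0)$, with $x\in U\cap B_{r/32}(x_0)$, we obtain
$$\frac15-\frac4{5d}\,\nu_0\cdot Du(x,t_0)\le\frac18 .$$
This fails as $x\to x_0$, because $Du(x_0,t_0)=0$.

\medskip
\noindent{\bf Step 3: conclusion.} For every small $r$, the function $\phi$ has a zero in $\cN\cap\ol Q_r$. Otherwise there is $m\in(0,\omega/8)$ such that $\phi_j\ge m$ on $\ol Q_r\cap\{W_j\ge\delta r^\kappa\}$ for large $j$. Lemma \ref{barrier}, applied to $1-\phi_j/m$, then gives $\phi_j\ge7m/8$ in $Q_{r/32}$. This contradicts $\phi_j(z_j)\to0$.

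By \eqref{mono} and Step 2, $U(t)\cap B_{1/2}$ is therefore dense in $B_{1/2}$ for every $t<0$. The proposition follows by continuity.
\end{proof}

\section{Proof of the H\"older regularity of the time derivative}\label{s5}
Proposition \ref{smp} yields both the alternatives and the decay of the oscillation.

\begin{lemma}\label{alt}
There are $\eta,r_0\in(0,\frac14)$ and $\mu\in(\frac12,1)$ such that the following holds for every $u\in\cS_\omega$ with $\eps\le r_0$.
\begin{enumerate}
\item[(a)] If $\partial_tu\ge\omega-\eta$ in $Q_1$, then $\osc_{Q_{r_0}}\partial_tu\le\mu\osc_{Q_1}\partial_tu$.
\item[(b)] Either $|\partial_tu|\le\mu\omega$ in $Q_{r_0}$, or one of the functions $\pm\partial_tu$ is at least $\omega-\eta$ throughout $Q_{r_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that the claim fails for $u_j$, with $\eta=r_0=1-\mu=1/j$. Set
$$\phi_j:=\frac{\partial_tu_j-\inf_{Q_1}\partial_tu_j}{\osc_{Q_1}\partial_tu_j}.$$
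The oscillation of $\phi_j$ in $Q_{1/j}$ exceeds $1-1/j$. So, along a subsequence, Proposition \ref{smp} applies both to $\phi_j$ and to $1-\phi_j$. It gives $\phi=0$ and $\phi=1$ on the nonempty set $\cN\cap Q_{1/2}$, which is absurd.

(b) Fix $\eta$ from (a). Suppose that (b) fails for $u_j$, with $r_0=1-\mu=1/j$. After changing signs, there are $z_j\in Q_{1/j}$ with $\partial_tu_j(z_j)\to\omega$. We apply Proposition \ref{smp} to $\phi_j:=(\omega-\partial_tu_j)/2$. Along a subsequence, and up to constants, $u_j-\omega t$ converges uniformly in $Q_{1/2}$ to a function of $x$ alone. Lemma \ref{flat} with $b=\omega$ then gives $\partial_tu_j\ge\omega-\eta$ in $Q_{1/4}$ for large $j$, a contradiction.

Both statements remain true if $r_0$ is decreased and $\mu$ is increased, so we may use the same constants in (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that there is $\beta_0>0$ such that every $u\in\cS_\omega$ satisfies
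\begin{equation}\label{goal}
\osc_{Q_r}\partial_tu\le Cr^{\beta_0}\qquad\text{for }0<r\le1.
\end{equation}
This suffices. Indeed, by Lemma \ref{ijs} and Corollary \ref{bounded}, a fixed rescaling \eqref{scale} around any point of $B_{1/2}\times(-\frac12,0]$ brings the approximations of the viscosity solution into $\cS_\omega$. Then \eqref{goal} makes their time derivatives uniformly H\"older continuous, with exponent $\beta_0/2$, and we let $\eps\to0$.

Fix an integer $k$ with $\rho^k\le r_0$, and put
$$L:=(2/\rho)^{k+1},\qquad d_1:=\min(\omega,r_0)/L,\qquad W_0:=W(0,0).$$
Starting from $u_0:=u$, we define $u_{i+1}:=T_{\mu_i}T_1^ku_i$ as long as $L^iW_0\le d_1$, where $\mu_i\in\{\mu,1\}$ is chosen below. Each step multiplies $W(0,0)$ by at most $L$. So the conditions $W(0,0)\le\omega$ in \eqref{T} and $\eps\le r_0$ in Lemma \ref{alt} hold whenever we use them.

\medskip
\noindent{\bf First alternative:} $|\partial_tu_i|\le\mu\omega$ in $Q_{r_0}$. As long as this holds, we take $\mu_i=\mu$. By \eqref{T} we have $u_{i+1}\in\cS_\omega$, and the bound for $|\partial_tu|$ improves by the factor $\mu$.

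\medskip
\noindent{\bf Second alternative:} the first alternative fails, for the first time, at $i=i_0$. By Lemma \ref{alt}(b), up to a change of sign, $\partial_tu_{i_0}\ge\omega-\eta$ in $Q_{r_0}$. We take $\mu_i=1$ for all $i\ge i_0$. For $i>i_0$ we then have $u_i\in\cS_\omega$ and $\partial_tu_i\ge\omega-\eta$ in $Q_1$. Hence Lemma \ref{alt}(a) gives
$$\osc_{Q_1}\partial_tu_{i+1}\le\mu\osc_{Q_1}\partial_tu_i.$$

Thus all steps, except at most one, gain the factor $\mu$. The function $u_i$ is a rescaling of $u$ on a cylinder that contains $Q_{L^{-i}}$. Therefore
$$\osc_{Q_{L^{-i}}}\partial_tu\le2\mu^{i-1}\qquad\text{whenever}\quad L^iW_0\le d_1.$$
Choosing the largest $i\ge0$ with $L^i(r+W_0)\le d_1$, we obtain
\begin{equation}\label{coarse}
\osc_{Q_r}\partial_tu\le C(r+W_0)^{\beta_1},\qquad\beta_1:=\frac{\log(1/\mu)}{\log L}.
\end{equation}
If there is no such $i$, then \eqref{coarse} is trivial.

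If $r\le cW_0^{2N}$, Lemma \ref{smooth} gives $\osc_{Q_r}\partial_tu\le CW_0^{-N}r\le Cr^{1/2}$. Otherwise $W_0\le Cr^{1/(2N)}$, and we use \eqref{coarse}. This proves \eqref{goal} with $\beta_0=\min(\frac12,\frac{\beta_1}{2N})$.
\end{proof}

\section{From time increments to a pointwise bound}\label{s6}
It remains to prove Lemma \ref{flat}. We double the time variable as well as the space variable. The first order condition in time then prescribes the value of $\partial_tu$ at the maximum point and keeps it away from zero. In this section the constants may also depend on $b$.

\begin{proof}[Proof of Lemma \ref{flat}]
Set
$$E(r,\theta):=\max\big\{u(x,t)-u(x,s)+\theta(s-t):\ (x,t)\in\ol Q_r,\ t\le s\le0\big\},$$
which is nondecreasing in both variables. For small $e>0$, let $d:=e^{1/(4N)}$ and $\tau:=d^{\sigma/4}$. We claim that, for $r\in[\frac14,\frac12]$ and $\theta\in[\frac b2,b]$,
\begin{equation}\label{half}
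E(r,\theta)\le e\qquad\Longrightarrow\qquad E(r-\tau,\theta-\tau)\le e/2.
\end{equation}
The lemma follows by applying \eqref{half} with $e=2^{-i}e_0$, $i\ge0$, starting from $E(\frac12,b)\le e_0$. For small $e_0$, the corresponding numbers $\tau$ add up to less than $\min(\eta,\frac b2,\frac14)$. We get $E(\frac14,b-\eta)=0$, which is the desired bound.

Suppose that \eqref{half} fails. Below, $e$ is as small as needed.

\medskip
\noindent{\bf Step 1.} Let $(x,t)\in Q_{r-\tau/2}$. Then $(x,t-\sqrt e)\in Q_r$, and so $u(x,t)-u(x,t-\sqrt e)\ge\theta\sqrt e-e$. If $W(x,t)\ge d$, Lemma \ref{smooth} gives $|\partial_t^2u|\le Ce^{-1/4}$ between these two points, since $\sqrt e<(ce^{1/4})^{1+\kappa}$. Hence
\begin{equation}\label{good}
\partial_tu\ge\theta-Ce^{1/4}\qquad\text{on}\quad Q_{r-\tau/2}\cap\{W\ge d\}.
\end{equation}

\noindent{\bf Step 2.} Let $\zeta\ge0$ be smooth in $\ol Q_1$, with $\zeta=0$ on $Q_{r-\tau}$ and $\zeta=2$ outside $Q_{r-\tau/2}$. We take it such that $|\partial_t\zeta|+|D\zeta|\le C/\tau$ and $|D^2\zeta|\le C/\tau^2$. The function $P(z):=e(4|z|/e)^{1+1/\sigma}$ is of class $C^2$ and satisfies
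$$|z|-P(z)\le e/4,\qquad P(z)\ge4|z|\ \text{ if }|z|\ge e/4,\qquad\|D^2P\|\le Ce^{-1}|DP|^{1-\sigma}.$$
For $(x,t)\in\ol Q_r$, $y\in\ol B_1$ and $t\le s\le0$, consider
$$\Phi:=u(x,t)-u(y,s)+(\theta-\tau)(s-t)-P(x-y)-e\zeta(x,t).$$
Since \eqref{half} fails, $\max\Phi>e/2$. From now on $(x,y,t,s)$ denotes a maximum point.

As $|Du|\le1$, we have $\Phi\le e+|x-y|-P(x-y)-e\zeta$. It follows that $(x,t)\in Q_{r-\tau/2}$ and $|x-y|\le e$. Moreover $t<s$, because $\Phi\le e/4$ when $t=s$. The first order conditions read
\begin{gather}
\partial_tu(x,t)=\theta-\tau+e\partial_t\zeta,\qquad\partial_tu(y,s)\le\theta-\tau,\label{first}\\
\xi:=Du(y,s)=DP(x-y),\qquad\xi':=Du(x,t)=\xi+eD\zeta.\notag
\end{gather}
Thus $\partial_tu(x,t)\ge b/4$. Since $\tau$ is much larger than $e^{1/4}+e/\tau$, \eqref{good} shows that $\langle\xi'\rangle<d$. Consequently
$$M:=\max(\langle\xi\rangle,\langle\xi'\rangle)\le2d.$$

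\noindent{\bf Step 3.} Let $X:=D^2u(x,t)-eD^2\zeta(x,t)$ and $Y:=D^2u(y,s)$. The second order condition gives
\begin{equation}\label{second}
\langle Xv,v\rangle-\langle Yv',v'\rangle\le\Lambda|v-v'|^2\quad\text{for all }v,v'\in\R^n,\qquad\Lambda:=Ce^{-1}M^{1-\sigma}.
\end{equation}
In particular $X\le Y$ and $X\le\Lambda I$. By the equation, $\tr(A(\xi')X)\ge b/4-Ce/\tau^2\ge b/8$. So the largest eigenvalue of $X$ is at least $cM^{-\gamma}$, and
\begin{equation}\label{large}
\min(\|X\|,\Lambda)\ge cM^{-\gamma}.
\end{equation}
The bound on $\Lambda$ means that $e\le CM^{1+\gamma-\sigma}\le CM^{1+\sigma}$. Hence $|\xi'-\xi|\le Ce/\tau\le C\tau^3M\le M/2$, and \eqref{ell} yields
\begin{equation}\label{coef}
A(\xi)\ge cM^\gamma I,\qquad\|A(\xi')-A(\xi)\|\le CM^{\gamma-1}e/\tau.
\end{equation}

Let $v'$ be a unit eigenvector of $X$ whose eigenvalue $\chi$ satisfies $|\chi|=\|X\|$. We use \eqref{second} with $v=(1+a)v'$, where $a$ has the sign of $\chi$ and $|a|=\frac12\min(1,\|X\|/\Lambda)$. This gives
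$$\langle(Y-X)v',v'\rangle\ge\chi(2a+a^2)-\Lambda a^2\ge|a|\,\|X\|.$$
Since $Y-X\ge0$, we deduce from \eqref{large} and \eqref{coef} that
\begin{equation}\label{lower}
\tr\big(A(\xi)(Y-X)\big)\ge c\|X\|/\Lambda\ge ceM^{\sigma-1}\|X\|.
\end{equation}
On the other hand, \eqref{first} and the equation give $\tr(A(\xi)Y)\le\tr(A(\xi')X)+Ce/\tau^2$. Using \eqref{coef} and $M^{\gamma-1}\|X\|\ge c$, we get
\begin{equation}\label{upper}
\tr\big(A(\xi)(Y-X)\big)\le Ce\tau^{-2}M^{\gamma-1}\|X\|.
\end{equation}
Comparing \eqref{lower} with \eqref{upper}, we find $\tau^2\le CM^{\gamma-\sigma}\le Cd^\sigma=C\tau^4$. This is false for small $e$, and \eqref{half} is proved.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{main} holds for all exponents that satisfy {\rm(A1)} and {\rm(A2)}. In particular, a $C^{1,\alpha}$ estimate for $p$-harmonic functions with every $\alpha<1$ would extend case {\rm(ii)} to all dimensions. We have not treated the exponents for which one of the two conditions fails, such as small $\gamma$ for a fixed $p>2$.
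\end{remark}

\end{document}
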